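\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\va}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The fracture load for closely spaced stiff inclusions]{Optimal estimates and asymptotics for the fracture load of an elastic body with closely spaced stiff inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

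\begin{abstract}
The stress between two rigid inclusions in a linearly elastic matrix blows up as their distance $\va$ tends to zero. We determine when this concentration breaks the material. For Griffith's energy, with no restriction on the shape or the topology of the cracks, we find the exact order of the critical load in every dimension $d\ge2$ and for every order of contact $m$. The inclusions need only be Lipschitz in the plane and $C^1$ in higher dimensions. For generic boundary data the stress always blows up, but the critical load stays away from zero if and only if $d=m=2$ or $m\ge 2d$. In particular, the blow-up between two circular fibers does not lower the order of the critical load. In contrast, this load is of order $\va^{(1-\gamma)/(2+2\gamma)}$ for planar $C^{1,\gamma}$ inclusions with $m=1+\gamma$, and of order $\sqrt\va|\ln\va|$ for two balls in $\R^3$ and for a planar bow-tie. For $1<m<d$ we also identify the leading constant.

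\medskip
\noindent{\bf Keywords:} Lam\'e system, Stress concentration, Brittle fracture, Crack initiation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and problem formulation}
The thin layer of matrix between two nearly touching stiff inclusions carries a very large stress, and cracks are expected to start there. In this paper we compute the load at which they do.

Let $D\subset\R^d$, $d\geq2$, be a bounded $C^1$ domain containing two inclusions $D_1,D_2$, and let $\Omega=D\setminus\overline{D_1\cup D_2}$. Write $e(v)=\frac12(\nabla v+\nabla v^T)$ and $\bC e=\lambda(\operatorname{tr}e)\mathrm{Id}+2\mu e$, where $\mu>0$ and $d\lambda+2\mu>0$. Set
\[
(v,w)_E=\int_\Omega\bC e(v):e(w)\,dx,\qquad \|v\|_E^2=(v,v)_E,\qquad E[v]=\tfrac12\|v\|_E^2 .
\]
Let $\Psi$ be the space of rigid displacements, and let $\varphi:\partial D\to\R^d$ be Lipschitz, with Lipschitz norm $\|\varphi\|$. The displacement $u$ of the intact body is the solution of
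\begin{equation}\label{intact}
\min\big\{E[v]:\ v\in H^1(D;\R^d),\ v=\varphi\text{ on }\partial D,\ v|_{D_1},v|_{D_2}\in\Psi\big\},
\end{equation}
that is, of the Lam\'e system with partially infinite coefficients.

The mathematical study of this problem goes back to the damage analysis of fiber composites by Babu\v ska, Andersson, Smith and Levin \cite{basl}. For inclusions of finite stiffness, Li and Vogelius \cite{lv} and Li and Nirenberg \cite{ln} proved gradient bounds independent of the distance $\va$. For rigid, smooth and strictly convex inclusions, Bao, Li and Li \cite{bll,bll2} obtained the blow-up rates $\va^{-1/2}$, $|\va\ln\va|^{-1}$ and $\va^{-1}$ for $d=2$, $d=3$ and $d\ge4$. Their optimality is due to Kang and Yu \cite{ky} and Li \cite{li}. Flatter contacts were treated in \cite{hjl}. Our starting point is the paper of Chen and Li \cite{cl}, who found the rate $\va^{-1/(1+\gamma)}$ for planar $C^{1,\gamma}$ inclusions and named Lipschitz inclusions as a remaining challenge. Their asymptotics were extended by Hao and Zhao \cite{hz}. We refer to \cite{kyun} for corners in the scalar case, to \cite{lz} for cavities and large finite stiffness, and to the survey \cite{dy}.

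These results do not decide whether the body breaks. A large stress in a small volume may store too little energy to pay for a crack. We study this question in the variational form of Griffith's theory due to Francfort and Marigo \cite{fm}. Fix a ball $D'\Supset D$, and extend $\varphi$ to a Lipschitz function supported in a fixed small neighborhood of $\partial D$. The admissible displacements are
\[
\cA(\varphi)=\big\{v\in GSBD^2(D'):\ v=\varphi\text{ in }D'\setminus \overline D,\ v|_{D_1},v|_{D_2}\in\Psi\big\}.
\]
Here $GSBD^2$ is Dal Maso's space \cite{dm} of fields with strain $e(v)\in L^2$ and with a jump set $J_v$ of finite $\Hd$ measure. The crack $J_v$ may have any shape and any number of components, and it may run along the interfaces or along $\partial D$. Given the toughness $G>0$, the \emph{critical load} $t_c$ is the largest $t$ for which $tu$ minimizes
\begin{equation}\label{griffith}
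E[v]+G\,\Hd(J_v)\qquad\text{over }v\in\cA(t\varphi).
\end{equation}
Equivalently,
\begin{equation}\label{tc}
t_c=\sqrt{G/\cG_\va[\varphi]},\qquad
\cG_\va[\varphi]:=\sup_{v\in\cA(\varphi),\ \Hd(J_v)>0}\frac{E[u]-E[v]}{\Hd(J_v)} .
\end{equation}
Below $t_c$ no crack releases enough energy to create its own surface. So $t_c$ is also a lower bound for the failure load in any criterion that includes the energy balance, such as Leguillon's \cite{leg}.

The closest rigorous work that we know is by Chambolle, Giacomini and Ponsiglione \cite{cgp}. In a fixed planar body, they related the initiation of cracks with a bounded number of components to the strength of the singularities of the stress. Brittle layers of constant thickness were studied by Babadjian and Henao \cite{bh}. For the onset of cracks of prescribed shape at a single fiber, see \cite{man}. We are not aware of an earlier determination of the behavior of \eqref{tc} as $\va\to0$.

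We now fix the geometry. Let $D_1^0,D_2^0\Subset D$ be domains, Lipschitz if $d=2$ and $C^1$ if $d\ge3$, whose closures meet only at the origin. Assume that $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$ is connected, and put
\[
D_1=D_1^0+\tfrac\va2e_d,\qquad D_2=D_2^0-\tfrac\va2e_d .
\]
Write $x=(x',x_d)$. Near the origin let $D_1^0=\{x_d>h_1(x')\}$ and $D_2^0=\{x_d<h_2(x')\}$, and let $h=h_1-h_2$. We assume that for some real $m\ge1$ and some $\kappa_0,\kappa_1>0$,
\begin{equation}\label{H1}
h_i(0')=0,\qquad|\nabla h_i(x')|\le\kappa_1|x'|^{m-1},\qquad h(x')\ge\kappa_0|x'|^m .
\end{equation}
The value $m=1$ can occur only for $d=2$. In the single case $m=d$ we also assume that for some $\gamma_0>0$,
\begin{equation}\label{H2}
|h(x')-h(-x')|\le\kappa_1|x'|^{m+\gamma_0}.
\end{equation}
Relatively strictly convex $C^{2,\gamma_0}$ inclusions satisfy both conditions with $m=2$. The inclusions of \cite{cl} have $m=1+\gamma$, and a bow-tie has $m=1$. Convexity is not assumed.

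Throughout, $\va>0$ is sufficiently small. Positive constants $c,C$ may depend on $\lambda$, $\mu$ and the fixed geometry, but not on $\va$ or on the crack. We write $X\approx Y$ if $cY\le X\le CY$. Set
\[
\ell=\va^{1/m},\qquad \delta(x')=\va+h(x'),\qquad
I_a(s)=\int_s^2(\ell+r)^{a-m}r^{d-2}\,dr,\qquad I_a=I_a(0).
\]
Up to constants, $I_0(s)$ and $I_2(s)$ are the stiffnesses of the part $|x'|>s$ of the gap against relative translation and relative rotation of the inclusions. Define
\begin{equation}\label{Delta}
\Delta(s)=\frac1{I_0(s)}-\frac1{I_0}+\frac1{I_2(s)}-\frac1{I_2},\qquad0\le s\le1,
\end{equation}
and
\begin{equation}\label{T}
T_\va=\begin{cases}
\va^{1/2},& m<d-1,\\
\va^{1/2}|\ln\va|,& m=d-1,\\
\va^{(d-1)/m-1/2},& d-1<m<d,\\
\va^{1/2-1/m},& d\le m<d+1,\\
\va^{1/2-1/m}|\ln\va|,& m=d+1,\\
\va^{d/m-1/2},& d+1<m<2d,\\
1,& m\ge2d.
\end{cases}
\end{equation}
Our first result bounds the energy released by an arbitrary crack.

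\begin{theorem}\label{thm1}
Under the above assumptions, let $v\in\cA(\varphi)$, $k=\Hd(J_v)$ and $s=\min\{1,k^{1/(d-1)}\}$. Then
\begin{equation}\label{release}
E[u]-E[v]\le C\|\varphi\|^2\big(k+\Delta(s)\big)\le C\|\varphi\|^2\,T_\va^{-2}\,k .
\end{equation}
In particular, $t_c\ge c\sqrt G\,T_\va/\|\varphi\|$.
\end{theorem}

To show that this is optimal we use the touching configuration. The \emph{relative motion} of a displacement $v$ is $q=v|_{D_1}-v|_{D_2}\in\Psi$. Let
\[
\Psi_*=\begin{cases}\Psi,&m<d-1,\\ \{q\in\Psi:q(0)=0\},&d-1\le m<d+1,\\ \{0\},&m\ge d+1.\end{cases}
\]
Let $u^*$ solve \eqref{intact} for $\va=0$ among the fields with relative motion in $\Psi_*$. Denote its relative motion by $q^*$ and its stress by $\sigma^*$. The blow-up factor is
\[
\cB[\varphi]=\begin{cases}
q^*(0),&m<d-1,\\
\text{the force }\int_{\partial D_1^0}\sigma^*\mathbf n,&d-1\le m<d,\\
\nabla q^*,&d\le m<d+1,\\
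\text{the moment }\int_{\partial D_1^0}x\wedge\sigma^*\mathbf n,&m\ge d+1,
\end{cases}
\]
where $\mathbf n$ is the outer normal of $D_1^0$ and the integrals are understood in the weak sense \eqref{weak}.

\begin{theorem}\label{thm2}
The linear map $\cB$ is not identically zero. If $\cB[\varphi]\neq0$, then $\|e(u)\|_{L^\infty(\Omega)}\to\infty$ as $\va\to0$, and
\[
c\sqrt G\,T_\va\le t_c\le C\sqrt G\,T_\va ,
\]
with constants that also depend on $\varphi$.
\end{theorem}

Reading off the exponents in \eqref{T}, we obtain a complete classification.

\begin{corollary}\label{cor}
If $d=m=2$ or $m\ge2d$, then $\liminf_{\va\to0}t_c>0$ for every $\varphi$. In all other cases $t_c\to0$ for every $\varphi$ outside a proper linear subspace.
\end{corollary}

\begin{remark}
Smooth strictly convex fibers, $d=m=2$, are thus an isolated exception. Their stress is of order $\va^{-1/2}$, yet no crack is energetically possible below a load independent of $\va$. This fails for $1\le m<2$, because of the relative translation of the inclusions. It also fails for $2<m<4$, because of their relative rotation.
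\end{remark}

Next we identify the leading constant for $1<m<d$. This range contains the planar inclusions of \cite{cl}, and all smooth relatively strictly convex inclusions in dimensions $d\ge3$. Write $\xi\odot\eta$ for the symmetric part of $\xi\otimes\eta$, and let $\bK=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu)$, so that $\bC(\xi\odot e_d)e_d=\bK\xi$. Let $Z_L$ be the set of $z\in GSBD^2(\R^d)$ that vanish outside $(0,L)^{d-1}\times(0,1)$. In a flat layer of unit thickness whose faces have relative displacement $\xi$, the perturbation $z$ releases the energy
\[
\cR_\xi[z]=-\int\bC(\xi\odot e_d):e(z)-\frac12\int\bC e(z):e(z).
\]
For $\theta>0$ define
\[
g_\theta(\xi)=\sup_{L>0,\,z\in Z_L}\frac{\cR_\xi[z]-\theta\Hd(J_z)}{L^{d-1}},\qquad
\Theta(\xi)=\sup_{\substack{L>0,\,z\in Z_L\\ \Hd(J_z)>0}}\frac{\cR_\xi[z]}{\Hd(J_z)} .
\]
These functions depend only on $d,\lambda,\mu$. The function $g_\theta$ is convex in $\xi$ and nonincreasing in $\theta$, and $0\le g_\theta(\xi)\le\frac12\bK\xi\cdot\xi$. Suppose that
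\begin{equation}\label{H3}
h(x')=h_0(x')+o(|x'|^m),\qquad h_0\text{ positively homogeneous of degree }m .
\end{equation}
Put $H=1+h_0$ and $Q=\int_{\R^{d-1}}dy/H(y)$. With the convention $\infty\cdot0=0$, let
\begin{equation}\label{Gamma}
\Gamma(\zeta)=\inf\Big\{\theta>0:\int_{\R^{d-1}}g_\theta\Big(\frac{\xi}{\sqrt{H}}\Big)dy\le\frac Q2\,\bK(\xi-\zeta)\cdot(\xi-\zeta)\ \ \forall\,\xi\in\R^d\Big\}.
\end{equation}
If $m\le d-1$, then $Q=\infty$ and simply $\Gamma=\Theta$.

\begin{theorem}\label{thm3}
Let $1<m<d$, and assume \eqref{H3} and $\cB[\varphi]\ne0$. If $m<d-1$, set $\zeta=\cB[\varphi]$ and $S_\va=1$. Otherwise set $\zeta=\bK^{-1}\cB[\varphi]$ and $S_\va=\int_{|x'|<R}dx'/\delta$, with $R>0$ small and fixed. Then $0<\Gamma(\zeta)<\infty$ and
\[
t_c=S_\va\sqrt{\frac{G\va}{\Gamma(\zeta)}}\,\big(1+o(1)\big)\qquad\text{as }\va\to0 .
\]
\end{theorem}

\begin{remark}
For two unit balls in $\R^3$ the formula reads
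\[
t_c\sim\pi\sqrt{G\va/\Theta(\zeta)}\,|\ln\va| .
\]
Taking $z=-\zeta x_d$ on a wide box shows that $\Theta(\zeta)\ge\frac12\bK\zeta\cdot\zeta$. This is the classical release rate of a long crack in a clamped strip \cite{rice}. Equality holds if $\lambda=0$ and $\zeta$ is parallel to $e_d$. Indeed, the energy density is then at least $\mu e_{dd}^2$, so no energy is released on the vertical segments that miss $J_z$. We do not have a closed formula for $\Theta$ in general.
\end{remark}

Finally, for the inclusions of \cite{cl} we determine the size of the crack after initiation.

\begin{theorem}\label{thm4}
Let $d=2$, $m=1+\gamma$ with $0<\gamma<1$, and $\cB[\varphi]\neq0$. There are constants $c,C$, depending also on $\varphi$ and $G$, such that for $CT_\va\le t\le c$ every minimizer $v$ of \eqref{griffith} satisfies
\[
c\,t^{2/(1-\gamma)}\le\mathcal H^1(J_v)\le C\,t^{2/(1-\gamma)} .
\]
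\end{theorem}

There are two main difficulties. First, Korn's inequality fails in a cracked body, and its known substitutes have constants that degenerate as the gap closes. We use the theorem of Cagnetti, Chambolle and Scardia \cite{ccs} only on cells of size $\delta$, and restore the boundary conditions by a duality argument in $L^{2d}$. The result is Proposition \ref{key}. It shows that, as long as the inclusions are held fixed, the relevant quantity is $\delta|\sigma|^2$ rather than the stress $|\sigma|$. No pointwise gradient bound is needed, which is why corners are allowed. Second, the inclusions are not fixed. A crack removes part of the stiffness of the gap, the inclusions move, and more energy is released. This produces the term $\Delta(s)$ and the difference between $\Gamma$ and $\Theta$.

In Section \ref{sec2} we state the main ingredients and deduce Theorem \ref{thm1}. The ingredients are proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{thm2} and \ref{thm4}, and Section \ref{sec5} that of Theorem \ref{thm3}.

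\section{Main ingredients for the proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Auxiliary functions and cells}
Fix a small $R>0$ and let
\[
\Omega_r=\{x:\ |x'|<r,\ -\va/2+h_2(x')<x_d<\va/2+h_1(x')\}.
\]
Put $\rho(x)=\ell+|x|$. In $\Omega_{3R}$ we have $|x_d|\le C\delta$, $\rho\approx\ell+|x'|$ and $\delta\approx\rho^m$. In integrals with respect to $x'$, the letter $\rho$ stands for $\ell+|x'|$.

As in \cite{bll,cl}, let $\bar u$ be a Lipschitz function equal to $1$ in $D_1$ and to $0$ in $D_2$ and outside $D$, with
\[
\bar u=\frac{x_d+\va/2-h_2(x')}{\delta(x')},\qquad\text{so that}\qquad\nabla\bar u=\frac{e_d}\delta+O\Big(\frac1\rho\Big),\qquad\text{in }\Omega_{3R}.
\]
Define $\underline u$ in the same way with the inclusions interchanged, so that $\underline u=1-\bar u$ in $\Omega_{3R}$. We choose both functions uniformly Lipschitz away from the origin, and convergent in $H^1_{loc}(\R^d\setminus\{0\})$ to their counterparts $\bar u^0,\underline u^0$ for $\va=0$. For $\psi=(\psi_1,\psi_2)\in\Psi^2$ and $q=\psi_1-\psi_2$, put
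\[
W[\psi]=\bar u\psi_1+\underline u\psi_2,\qquad\text{so that}\qquad e(W[\psi])=q\odot\nabla\bar u\quad\text{in }\Omega_{3R}.
\]
Let $V[\psi,\varphi]\in W[\psi]+\varphi+H^1_0(\Omega)$ be the solution of the Lam\'e system in $\Omega$. Then $u=V[\psi,\varphi]$ for some $\psi$, and
\begin{equation}\label{EL}
(u,W[\eta])_E=0\qquad\text{for all }\eta\in\Psi^2 .
\end{equation}

We cover the gap by the cells
\[
U_j=\{x:\ |x'-x_j'|<c_0\delta_j,\ |x_d-(x_j)_d|<4\delta_j\},\qquad j\ge1 .
\]
Here $|x_j'|\le2R$, the point $x_j$ is the midpoint of the vertical segment of the gap over $x_j'$, $\delta_j=\delta(x_j')$ and $\rho_j=\rho(x_j)$. The constant $c_0$ is so small that $h_1,h_2$ oscillate by at most $\delta_j/10$ on the base of the concentric cylinder $2U_j$. Since $\delta$ is Lipschitz, Vitali's lemma gives finitely many $x_j$ such that the $\frac14U_j$ cover $\overline{\Omega_{2R}}$ and the $2U_j$ have bounded overlap. We add the outer cell $U_0=D'\setminus\overline{B_{R/2}}$, with $\delta_0=\rho_0=1$.

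Cells that meet have comparable sizes. Each $U_j$ contains a ball of radius $c\delta_j$ in $D_1$ and another one in $D_2$. There are $\chi_j,\tilde\chi_j\in C_c^\infty(U_j;[0,1])$, with gradients bounded by $C/\delta_j$, such that $\sum_j\chi_j=1$ on $\overline\Omega$ and $\tilde\chi_j=1$ on $\operatorname{supp}\chi_j$. We measure stresses by
\[
\av{f}_j=\Big(\delta_j^{-d}\int_{U_j\cap\Omega}|f|^{2d}\,dx\Big)^{1/(2d)} .
\]

\subsection{Estimates for the intact body}
From now on $\tau=1$ if $m>1$, while $\tau\in(0,1/2)$ is a small constant depending on $\lambda$, $\mu$ and the geometry if $m=1$.

\begin{prop}\label{propV}
Let $\sigma=\bC e(V[\psi,\varphi])$, $A=|\psi|+\|\varphi\|$ and $\Sigma(x')=\bC(q(x',0)\odot e_d)/\delta(x')$. Then
\begin{equation}\label{sigma}
\av\sigma_0\le CA,\qquad\av{\sigma-\Sigma}_j\le C\,\frac{|q(0)|+A\rho_j^\tau}{\rho_j}\quad(j\ge1).
\end{equation}
For $\ell\le r\le2R$, the force $F(r):=\int_{\Omega_r}\sigma\nabla\bar u\,dx$ satisfies
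\begin{equation}\label{force}
\Big|F(r)-\bK\int_{|x'|<r}\frac{q(x',0)}{\delta}\,dx'\Big|\le C\int_{|x'|<r}\frac{|q(0)|+A\rho^\tau}\rho\,dx' .
\end{equation}
\end{prop}

\begin{prop}\label{propq}
Let $\|\varphi\|\le1$, and let $u=V[\psi,\varphi]$ solve \eqref{intact}. Then
\begin{equation}\label{q}
|\psi|\le C,\qquad|\nabla q|\le\frac C{I_2},\qquad|q(0)|\le C\Big(\frac1{I_0}+\frac\ell{I_2}\Big).
\end{equation}
Consequently $\sigma=\bC e(u)$ satisfies
\begin{equation}\label{sigmau}
\av\sigma_j\le C\Big(\frac{\rho_j^{-m}}{I_0}+\frac{\rho_j^{1-m}}{I_2}+\rho_j^{\tau-1}\Big)\qquad(j\ge0).
\end{equation}
If $m\ge d$, then moreover $|F(r)|\le C(1+r^{d-m}/I_2)$ for $\ell\le r\le R$.
\end{prop}

For smoother inclusions, estimates of this kind are known in pointwise form \cite{bll,bll2,cl,hjl}. We prove the averaged versions because our hypotheses are weaker.

\subsection{Estimates for cracked displacements}
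We use the following standard properties of the vector space $GSBD^2\supset H^1$, see \cite{dm}. Two of its elements have the same strain almost everywhere on the set where they coincide. If $\omega$ has finite perimeter, then $z1_\omega\in GSBD^2$ and $J_{z1_\omega}\subset J_z\cup\partial^*\omega$ up to a null set. If $\vartheta$ is bounded and Lipschitz and $|z||\nabla\vartheta|\in L^2$, then $\vartheta z\in GSBD^2$ and the product rule holds. The only deep result about this space that we need is the following.

\begin{theorem}[{\cite[Theorem 4.1]{ccs}}]\label{CCS}
Let $U\subset\R^d$ be a bounded Lipschitz domain. For each $z\in GSBD^2(U)$ there are $\tilde z\in H^1(U;\R^d)$ and a set $\omega\subset U$ of finite perimeter such that $z=\tilde z$ in $U\setminus\omega$ and
\[
\Hd(\partial^*\omega)+|\omega|^{\frac{d-1}d}\le C\Hd(J_z),\qquad\|e(\tilde z)\|_{L^2(U)}\le C\|e(z)\|_{L^2(U)} .
\]
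The constant depends only on $U$ and is invariant under dilations.
\end{theorem}

An equilibrated stress does no work on $H_0^1(\Omega)$. The next proposition bounds its work on a cracked field, uniformly in $\va$.

\begin{prop}\label{key}
Let $\sigma\in L^{2d}(\Omega)$ be a symmetric matrix field with $\Div\sigma=0$. Let $z\in GSBD^2(D')$ vanish outside $\Omega$, and put $k_j=\Hd(J_z\cap U_j)$. Then
\[
\Big|\int_\Omega\sigma:e(z)\,dx\Big|\le C\Big(\sum_{j\ge0}\delta_j\av\sigma_j^2\,k_j\Big)^{1/2}\|z\|_E .
\]
\end{prop}

The last ingredient says that a crack of measure $s^{d-1}$ weakens the gap no more than the removal of $\Omega_s$ does, up to a constant.

\begin{prop}\label{coer}
There is $s_0\in(0,R)$ with the following property. Let $w\in\cA(0)$ have rigid values $\eta=(\eta_1,\eta_2)$ and relative motion $p=\eta_1-\eta_2$. If $\Hd(J_w)\le s^{d-1}$ with $0\le s\le s_0$, then
\begin{equation}\label{coercive}
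|\eta|^2+I_0(s)|p(0)|^2+I_2(s)|\nabla p|^2\le C\|w\|_E^2 .
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{thm1}}
For $0\le s\le1$, direct integration gives
\begin{equation}\label{Ia}
I_a(s)\approx\begin{cases}1,&m<a+d-1,\\ \ln\frac4{\ell+s},&m=a+d-1,\\ (\ell+s)^{a+d-1-m},&m>a+d-1.\end{cases}
\end{equation}
Comparing with \eqref{T}, we see that
\begin{equation}\label{T2}
T_\va^{-2}\approx1+\frac1\va\Big(\frac1{I_0}+\frac\ell{I_2}\Big)^2 .
\end{equation}
Moreover,
\begin{equation}\label{Delta2}
\Delta(s)=\sum_{a=0,2}\int_0^s\frac{(\ell+r)^{a-m}}{I_a(r)^2}\,r^{d-2}\,dr .
\end{equation}
By \eqref{Ia}, each quotient in \eqref{Delta2} is comparable to a monotone function of $r\in[0,1]$. It is therefore at most $C$ times the sum of its values at $0$ and $1$, hence at most $CT_\va^{-2}$. This proves the second inequality in \eqref{release}.

For the first one, let $\|\varphi\|=1$, $\sigma=\bC e(u)$ and $w=v-u\in\cA(0)$. Since
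\[
E[u]-E[v]=-\int_\Omega\sigma:e(w)-\tfrac12\|w\|_E^2,
\]
it suffices to prove that
\begin{equation}\label{goal}
\Big|\int_\Omega\sigma:e(w)\Big|\le C\Lambda^{1/2}\|w\|_E,\qquad\Lambda:=k+\Delta(s).
\end{equation}
For $s\ge s_0$ this follows from $\|u\|_E\le C$. Let $s<s_0$. Take $\eta,p$ as in Proposition \ref{coer}, and put $W=W[\eta]$ and $z=w-W$. Then $z$ vanishes outside $\Omega$ and $J_z=J_w$. In the gap $|e(W)|\le C(|p(0)|+\rho|\nabla p|)/\delta$, so \eqref{coercive} gives
\begin{equation}\label{Wout}
\|e(W)\|_{L^2(\Omega\setminus\Omega_s)}\le C\|w\|_E .
\end{equation}
By \eqref{sigmau},
\begin{equation}\label{dens}
\delta_j\av\sigma_j^2\le C\Phi(\rho_j),\qquad\Phi(r):=\frac{r^{-m}}{I_0^2}+\frac{r^{2-m}}{I_2^2}+r^{m+2\tau-2}.
\end{equation}
Since $\Phi$ is a sum of powers, $\Phi(\rho_j)\le C(1+\Phi(r))$ whenever $\rho_j\ge cr$.

\smallskip
{\bf Case 1.} $s\le\ell$. Here $I_a(s)\approx I_a$, so \eqref{Wout} holds on all of $\Omega$, and $\|z\|_E\le C\|w\|_E$. By \eqref{EL} and Proposition \ref{key},
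\[
\Big|\int_\Omega\sigma:e(w)\Big|=\Big|\int_\Omega\sigma:e(z)\Big|\le C\big(k+k\Phi(\ell)\big)^{1/2}\|w\|_E .
\]
By \eqref{Delta2}, the first two terms of $k\Phi(\ell)$ are at most $C\Delta(s)$. The third is at most $k$ if $m>1$. If $m=1$, it is dominated by the first, because $I_0\approx|\ln\va|$. This proves \eqref{goal}.

\smallskip
{\bf Case 2.} $\ell<s<s_0$. Put $N_a=I_a-I_a(s)$. Then $N_a$ and $I_a(s)$ are both at least $cs^{a+d-1-m}$, and $\Delta(s)=\sum_{a=0,2}N_a/(I_aI_a(s))$. Hence
\begin{equation}\label{elem}
\frac{s^{a+d-1-m}}{I_a^2}+\frac{N_a}{I_a^2}+\frac{N_a^2}{I_a^2I_a(s)}+s^{d-3+m+2\tau}\le C\Lambda,\qquad a=0,2 .
\end{equation}
For the last term, note that it is at most $k$ if $m>1$. If $m=1$, it equals $s^{2\tau}$, while $\Delta(s)\ge1/I_0(s)-1/I_0(s/2)\ge c/\ln^2(4/s)$.

Using \eqref{EL}, we write
\[
\int_\Omega\sigma:e(w)=\int_{\Omega_s}\sigma:e(w)+\int_\Omega\sigma:e(z1_{\Omega\setminus\Omega_s})-\int_{\Omega_s}\sigma:e(W)=:\mathrm{I}+\mathrm{II}-\mathrm{III}.
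\]
Summing \eqref{dens} over the cells that meet $\Omega_s$, and using \eqref{elem}, we get
\[
\int_{\Omega_s}|\sigma|^2\le C\int_{|x'|<s}\Phi(\rho)\,dx'\le C\Lambda .
\]
So $\mathrm I$ obeys the bound in \eqref{goal}.

The jump set of $z1_{\Omega\setminus\Omega_s}$ has measure at most $k+Cs^{d-2+m}\le Ck$, and it meets only cells with $\rho_j\ge cs$. By Proposition \ref{key}, \eqref{Wout} and \eqref{elem},
\[
|\mathrm{II}|\le C\big(k+k\Phi(s)\big)^{1/2}\|w\|_E\le C\Lambda^{1/2}\|w\|_E .
\]

Finally, $|\mathrm{III}|\le|F(s)||p(0)|+F_1|\nabla p|$, where $F_1=\int_{\Omega_s}\rho|\sigma||\nabla\bar u|$. By \eqref{coercive} it remains to show that
\begin{equation}\label{FF}
\frac{|F(s)|^2}{I_0(s)}+\frac{F_1^2}{I_2(s)}\le C\Lambda .
\end{equation}
From \eqref{sigmau},
\[
|F(s)|\le C\Big(\frac{N_0}{I_0}+\frac{N_1}{I_2}+s^{d-2+\tau}\Big),\qquad
F_1\le C\Big(\frac{N_1}{I_0}+\frac{N_2}{I_2}+s^{d-1+\tau}\Big).
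\]
Since $N_1\le2sN_0$ and $I_2(s)\ge s^2I_0(s)$, the bound for $F_1$ in \eqref{FF} follows from \eqref{elem}. If $m<d$, then $N_1\le Cs^{d-m}$. The bound for $F(s)$ then follows from \eqref{elem} and
\begin{equation}\label{mixed}
\frac{s^{2(d-m)}}{I_2^2I_0(s)}\le C\frac{s^{d+1-m}}{I_2^2}\le C\Lambda .
\end{equation}
If $m\ge d$, we use instead the last assertion of Proposition \ref{propq}. Now $N_0\ge cI_0$, so $1/I_0(s)\le C\Delta(s)$. Together with \eqref{mixed} this gives \eqref{FF}. The theorem is proved. \qed

\section{Estimates for Theorem \ref{thm1}}\label{sec3}

\subsection{Proof of Proposition \ref{propV}}
We use a weighted form of the energy iteration of \cite{bll,cl}. Let $z=V[\psi,\varphi]-W[\psi]-\varphi\in H^1_0(\Omega)$, and put $b=|q(0)|/\rho+A$ and $b_j=|q(0)|/\rho_j+A$.

\smallskip
{\bf Step 1. The equation for $z$.} In $\Omega_{3R}$ we have
\begin{equation}\label{WS}
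|\bC e(W[\psi])-\Sigma|+\delta|\nabla\Sigma|\le Cb .
\end{equation}
Let $\chi(x')$ be a cutoff equal to $1$ for $|x'|\le R$ and supported in $|x'|<2R$. We regard $\chi\Sigma$ as a field supported in $\overline{\Omega_{2R}}$. It does not depend on $x_d$, so for $y\in H_0^1(\Omega)$,
\[
\int_\Omega\chi\Sigma:\nabla y=-\int_\Omega\Div(\chi\Sigma)\cdot y=\int_\Omega\Big(x_d+\frac\va2-h_2\Big)\Div(\chi\Sigma)\cdot\partial_dy .
\]
Hence $\Div(\bC e(z))=\Div f$ in $\Omega$, for a matrix field $f$ with $|f|\le Cb$.

\smallskip
{\bf Step 2. Local energy estimates.} Poincar\'e's inequality, on vertical segments in the gap and in $D$ elsewhere, and the first Korn inequality give
\[
\int_\Omega\rho^{-2m}|y|^2\le C\int_\Omega|\nabla y|^2\le C\|y\|_E^2,\qquad y\in H_0^1(\Omega).
\]
Let $\phi$ be Lipschitz with $|\nabla\phi|\le\beta_0\rho^{-m}$, and let $y=\exp(\phi)z$. Then
\[
(z,\exp(2\phi)z)_E=\|y\|_E^2-\int_\Omega\bC(y\odot\nabla\phi):(y\odot\nabla\phi).
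\]
If $\beta_0$ is a small constant, the right-hand side is at least $c\|\nabla y\|_{L^2}^2$. Testing the equation with $\exp(2\phi)z$, we obtain
\begin{equation}\label{agmon}
\int_\Omega\exp(2\phi)\big(|\nabla z|^2+\rho^{-2m}|z|^2\big)\le C\int_\Omega\exp(2\phi)\,b^2 .
\end{equation}

Suppose $m>1$. Then $\int_{\Omega\cap\{\rho<r\}}\rho^{-2}\le Cr^{d-3+m}$, so the choice $\phi=0$ gives $\|z\|_{H^1}\le CA$. For $j\ge1$ choose
\[
\exp(\phi)=\Big(1+r_0^{m-1}\,\frac{\min\{|x-x_j|,r_0\}}{\delta_j}\Big)^{-d}.
\]
For $|x-x_j|\le r_0$ we have $\rho^m\le C(\delta_j+r_0^{m-1}|x-x_j|)$. Thus $|\nabla\phi|\le Cr_0^{m-1}\rho^{-m}$, and $\phi$ is admissible for a small fixed $r_0$. The set $\{\rho\ge\rho_j/2\}$ contributes at most $Cb_j^2\delta_j^d$ to the right-hand side of \eqref{agmon}. On its complement $|x-x_j|\ge\rho_j/2$ and $b\le b_j\rho_j/\rho$, so the contribution is at most
\[
C(\delta_j/\rho_j)^{2d}\,b_j^2\,\rho_j^{d-1+m}\le Cb_j^2\delta_j^d .
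\]

Suppose $m=1$, so that $d=2$. For $j\ge0$ choose $\exp(\phi)=\min\{\rho/\rho_j,\rho_j/\rho\}^\tau$ with $\tau\le\beta_0$. The right-hand side of \eqref{agmon} is then at most $C(|q(0)|^2+A^2\rho_j^{2\tau})$.

In both cases $\|z\|_{H^1(\Omega\setminus B_{R/4})}\le CA$, and for $j\ge1$
\begin{equation}\label{L2}
\delta_j^{-d}\int_{2U_j\cap\Omega}\big(|\nabla z|^2+\delta_j^{-2}|z|^2\big)\le C\Big(\frac{|q(0)|+A\rho_j^\tau}{\rho_j}\Big)^2 .
\end{equation}

\smallskip
{\bf Step 3. $L^{2d}$ estimates.} Let $O$ be a bounded domain, Lipschitz if $d=2$ and $C^1$ if $d\ge3$. If $y\in H_0^1(O)$ solves $\Div(\bC e(y))=\Div f$, then
\[
\|\nabla y\|_{L^r(O)}\le C\|f\|_{L^r(O)},\qquad2\le r\le2d .
\]
See \cite{gss} for $d=2$ and \cite{bw} for $C^1$ domains. We apply this in $D$ and in a large ball with $\overline{D_i}$ removed; up to translation these domains do not depend on $\va$. Let $B$ be a ball of radius $r_B=c\delta_j$ centered in $U_j\cap\Omega$, so small that $2B$ meets at most one of $\partial D,\partial D_1,\partial D_2$. Multiplying $z$ by cutoffs and using Sobolev's inequality finitely many times, we get
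\[
\Big(r_B^{-d}\int_{B\cap\Omega}|\nabla z|^{2d}\Big)^{\frac1{2d}}\le C\Big(r_B^{-d}\int_{2B\cap\Omega}\big(|\nabla z|^2+r_B^{-2}|z|^2\big)\Big)^{\frac12}+C\sup_{2B\cap\Omega}|f| .
\]
A bounded number of such balls cover $U_j\cap\Omega$. With \eqref{L2} and \eqref{WS} this proves \eqref{sigma}.

Finally, in the gap
\[
\sigma\nabla\bar u=\delta^{-2}\bK q(x',0)+\Sigma(\nabla\bar u-e_d/\delta)+(\sigma-\Sigma)\nabla\bar u .
\]
We integrate over $\Omega_r$ and estimate the last term cell by cell. This gives \eqref{force}. \qed

\subsection{Proof of Propositions \ref{key} and \ref{coer}}
We use repeatedly that an affine function on a cell, a ball or an annulus is controlled by its mean square on any subset that fills a fixed fraction of the volume. The constant depends only on that fraction and on the shape of the set.

Given a field in $GSBD^2(D')$, call $U_j$ \emph{good} if the jump set has measure at most $c_1\delta_j^{d-1}$ in $U_j$, and \emph{bad} otherwise. We fix $c_1$ so small that, in a good cell, the set $\omega$ of Theorem \ref{CCS} covers at most half of each of the two balls in $U_j\cap D_1$ and $U_j\cap D_2$. For $j=0$ we require the same for a fixed ball in $D'\setminus\overline D$. The cells with $j\ge1$ are all similar, so the constants do not depend on $j$.

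\begin{proof}[Proof of Proposition \ref{key}]
For every $j$ there are $z_j\in H^1(U_j)$ and $\omega_j\subset U_j$ such that $z=z_j$ in $U_j\setminus\omega_j$ and
\begin{equation}\label{zj}
\begin{gathered}
\Hd(\partial^*\omega_j)+|\omega_j|^{\frac{d-1}d}\le Ck_j,\\
\|\nabla z_j\|_{L^2(U_j)}+\delta_j^{-1}\|z_j\|_{L^2(U_j)}\le C\|e(z)\|_{L^2(U_j)} .
\end{gathered}
\end{equation}
In a good cell this follows from Theorem \ref{CCS} and Korn's inequality, because $z_j$ vanishes on a fixed fraction of $U_j$. In a bad cell we take $\omega_j=U_j$ and $z_j=0$.

Let $y_j=\chi_jz_j$, $\tilde z=\sum_jy_j$ and $\omega=\bigcup_j\omega_j$. Then $\|\nabla\tilde z\|_{L^2}\le C\|z\|_E$, and $e(\tilde z)=e(z)$ almost everywhere in $\Omega\setminus\omega$. By H\"older's inequality,
\[
\int_{\omega_j\cap\Omega}|\sigma|^2\le\|\sigma\|_{L^{2d}(U_j\cap\Omega)}^2|\omega_j|^{\frac{d-1}d}\le C\delta_j\av\sigma_j^2k_j .
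\]
So $\int_\Omega\sigma:(e(z)-e(\tilde z))$ satisfies the required bound.

It remains to estimate $\int_\Omega\sigma:e(y_j)$. The function $y_j$ need not vanish outside $\Omega$, but there both $y_j$ and $\nabla y_j$ vanish almost everywhere off $\omega_j$. Let $X_1,X_2,X_0$ be Stein's extension operators from $D_1$, $D_2$ and $\R^d\setminus\overline D$. They are bounded in $L^r$ and in $W^{1,r}$ for every $r$, uniformly in $\va$. Set
\[
\hat y_j=\tilde\chi_j\big(\bar u\,X_1y_j+\underline u\,X_2y_j+(1-\bar u-\underline u)X_0y_j\big).
\]
Then $\hat y_j=y_j$ outside $\Omega$, so $y_j-\hat y_j\in H_0^1(\Omega)$. In $U_j$ we have $|\nabla\bar u|+|\nabla\underline u|\le C/\delta_j$. With $r=2d/(2d-1)$ it follows that
\begin{align*}
\|\nabla\hat y_j\|_{L^r}&\le C\big(\|\nabla y_j\|_{L^r(\omega_j)}+\delta_j^{-1}\|y_j\|_{L^r(\omega_j)}\big)\\
&\le C|\omega_j|^{\frac{d-1}{2d}}\|e(z)\|_{L^2(U_j)}\le Ck_j^{1/2}\|e(z)\|_{L^2(U_j)} .
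\end{align*}
Since $\Div\sigma=0$,
\[
\Big|\int_\Omega\sigma:e(y_j)\Big|=\Big|\int_\Omega\sigma:e(\hat y_j)\Big|\le C\big(\delta_j\av\sigma_j^2k_j\big)^{1/2}\|e(z)\|_{L^2(U_j)} .
\]
We sum over $j$ and use the Cauchy--Schwarz inequality and the bounded overlap.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coer}]
Let $U_j$ be good for $w$, and let $\tilde w$ be given by Theorem \ref{CCS}. By Korn's inequality there is $\eta_0\in\Psi$ with
\[
\|\tilde w-\eta_0\|_{L^2(U_j)}\le C\delta_j\|e(w)\|_{L^2(U_j)} .
\]
Since $\tilde w=\eta_i$ on a fixed fraction of $U_j$, the same bound holds for $\eta_i-\eta_0$, and hence for $p$. For $j\ge1$, the base $U_j'\times\{0\}$ of the cell lies within distance $C\delta_j$ of $U_j$. Therefore
\begin{equation}\label{cell}
\delta_j^{d-2}\sup_{x'\in U_j'}|p(x',0)|^2\le C\int_{U_j}|e(w)|^2 .
\end{equation}
If $s_0$ is small, then $U_0$ is good. There $\tilde w$ also vanishes on a set of fixed measure, and we obtain $|\eta|\le C\|w\|_E$.

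The bases of the bad cells have total measure at most $Cs^{d-1}$. So there is a constant $L$ such that, for $L(s+\ell)\le r\le R$, the bases of good cells cover at least half of the annulus $\{r<|x'|<2r\}$. Call the covered part $\mathcal O_r$. A skew matrix is determined by its first $d-1$ columns, so
\[
\int_{\mathcal O_r}\frac{|p(x',0)|^2}{\delta}\,dx'\ge c\,r^{d-1-m}\big(|p(0)|^2+r^2|\nabla p|^2\big).
\]
We sum over dyadic $r$. By \eqref{cell}, the left-hand sides add up to at most $C\|w\|_E^2$. By \eqref{Ia}, $I_a(s)\le C(1+\sum_rr^{a+d-1-m})$. Together with the bound for $|\eta|$, this proves \eqref{coercive}.
\end{proof}

\subsection{Proof of Proposition \ref{propq}}
Let $u_b$ solve \eqref{intact} under the additional constraint that the relative motion is zero. Both $u$ and $u_b$ have energy at most $E[\varphi]$. By Korn's inequality in $D$ they are bounded in $H^1(D)$, so their rigid values are bounded. Define the linear form
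\begin{equation}\label{beta}
\beta_\va(p)=-(u_b,\bar up)_E,\qquad p\in\Psi .
\end{equation}
Proposition \ref{propV} with $q=0$ gives
\begin{equation}\label{tail}
\int_{\Omega_r}|e(u_b)||\nabla\bar u|\le Cr^\tau\quad(\ell\le r\le R),\qquad|\beta_\va(p)|\le C|p| .
\end{equation}
The field $u-u_b-\bar uq$ has zero boundary values and zero relative motion. So it is orthogonal to both $u$ and $u_b$, and with \eqref{EL} we get
\begin{equation}\label{orth}
\|u-u_b\|_E^2=(u-u_b,\bar uq)_E=\beta_\va(q).
\end{equation}
By \eqref{coercive} with $s=0$, it follows that $I_0|q(0)|^2+I_2|\nabla q|^2\le C|q|$. Since $I_2\le CI_0$, we conclude that $|q|\le C/I_2$.

To improve the bound for $\xi=q(0)$, we note that for $r\le2R$
\begin{equation}\label{odd}
\Big|\int_{|x'|<r}\frac{x'}{\delta}\,dx'\Big|\le\begin{cases}C,&m\le d,\\ C\ell I_0,&m>d.\end{cases}
\end{equation}
For $m\ne d$ this follows from \eqref{Ia} with $a=1$. For $m=d$ we symmetrize in $x'$ and use \eqref{H2}, which gives $|1/\delta(x')-1/\delta(-x')|\le C\rho^{\gamma_0-d}$.

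Write $u=Y+\tilde u$ with $Y=V[(\xi,0),0]$. The relative motion of $\tilde u$ is the rotation $q-q(0)$. We use \eqref{coercive}, the identity $(u,Y)_E=0$, and Proposition \ref{propV} for $\tilde u$. This gives
\[
cI_0|\xi|^2\le\|Y\|_E^2=-(\tilde u,\bar u\xi)_E\le C|\xi|\Big(1+|\nabla q|\Big|\int_{|x'|<2R}\frac{x'}\delta\,dx'\Big|\Big).
\]
With \eqref{odd} this proves \eqref{q}. Then \eqref{sigmau} follows from \eqref{sigma}.

If $m=d$, then $|q(0)|\le C/I_0$, and \eqref{force} and \eqref{odd} give $|F(r)|\le C$. If $m>d$, then by \eqref{EL} and \eqref{sigmau},
\[
|F(r)|=\Big|\int_{\Omega\setminus\Omega_r}\sigma\nabla\bar u\Big|\le C\Big(1+\frac{I_0(r)}{I_0}+\frac{I_1(r)}{I_2}\Big)\le C\Big(1+\frac{r^{d-m}}{I_2}\Big).
\]
The proposition is proved. \qed

\section{Lower bound of the released energy}\label{sec4}

In the rest of the paper, constants may also depend on $\varphi$. Let $u_b^*$ be the analogue of $u_b$ for $\va=0$. The boundary integrals in the definition of $\cB$ are understood through
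\begin{equation}\label{weak}
\int_{\partial D_1^0}\sigma^*\mathbf n\cdot p:=-\int_{\Omega^0}\sigma^*\nabla\bar u^0\cdot p,\qquad p\in\Psi .
\end{equation}
We shall see that the last integral converges absolutely in the two cases where it is used.

\begin{lemma}\label{limit}
As $\va\to0$ we have $u\to u^*$ and $u_b\to u_b^*$ in $H^1(D)$, and
\[
\beta_\va(p)\to\beta_*(p):=-\int_{\Omega^0}\bC e(u_b^*)\nabla\bar u^0\cdot p .
\]
The map $\varphi\mapsto\beta_*$ is onto the dual of $\Psi$.
\end{lemma}

\begin{proof}
Every weak limit point of $u$ is rigid in $D_1^0$ and in $D_2^0$. By \eqref{q}, its relative motion lies in $\Psi_*$. Conversely, let $v$ be admissible in the problem for $u^*$, with rigid values $\eta$. Since $\eta_1-\eta_2\in\Psi_*$, the integral $\int_{\Omega_r}|\nabla W[\eta]|^2$ tends to $0$ as $r,\va\to0$. So $W[\eta]$ converges in $H^1(D)$ to its counterpart $W^0[\eta]$. The domain $\Omega^0$ is Lipschitz except at one point, which has zero capacity. Hence $v-\varphi-W^0[\eta]$ is an $H^1$ limit of fields $z\in C_c^\infty(\Omega^0)$. For each such $z$, the field $\varphi+W[\eta]+z$ is admissible in \eqref{intact} when $\va$ is small. It follows that $\limsup E[u]\le E[u^*]$. Lower semicontinuity, uniqueness and Korn's inequality now give $u\to u^*$ strongly. The same proof applies to $u_b$. The convergence of $\beta_\va$, and the absolute convergence of the integral defining $\beta_*$, follow from \eqref{tail}.

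Suppose that $p\neq0$ and $\beta_*(p)=0$ for all $\varphi$. Let $Y=V[\eta,0]$ have the least energy among the $H^1$ fields in $\cA(0)$ with relative motion $p$. The fields $Y-\bar up$ and $u_b-\varphi$ have zero boundary values and zero relative motion. Therefore
\[
\beta_\va(p)=-(u_b,Y)_E=-(\varphi,Y)_E .
\]
We have $|\eta|\ge c|p|$. By Proposition \ref{propV} and Korn's inequality, $Y/|\eta|$ is bounded in $H^1_{loc}(D'\setminus\{0\})$. Let $Y^*$ be a weak limit point. It solves the Lam\'e system in $\Omega^0$ and vanishes outside $D$. It also satisfies $(\varphi,Y^*)_E=0$ for all Lipschitz $\varphi$ supported near $\partial D$, so it solves the system across $\partial D$. By analyticity, $Y^*=0$ in the connected set $\Omega^0$. Hence both of its rigid values vanish. This is impossible, since they form a pair of norm one.
\end{proof}

\begin{lemma}\label{lowq}
The map $\cB$ is not identically zero. If $\cB[\varphi]\ne0$, then
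\begin{equation}\label{M}
M:=|q(0)|+\ell|\nabla q|\ge c\Big(\frac1{I_0}+\frac\ell{I_2}\Big).
\end{equation}
If $1<m<d$, then $S_\va q(0)\to\zeta$, with $S_\va$ and $\zeta$ as in Theorem \ref{thm3}.
\end{lemma}

\begin{proof}
By \eqref{Ia}, the sum in \eqref{M} is comparable to $1/I_0$ if $m\le d$, and to $\ell/I_2$ if $m\ge d$. Note also that $q^*=0$ if and only if $u^*=u_b^*$, and this holds if and only if $\beta_*$ vanishes on $\Psi_*$. By Lemma \ref{limit}, the kernel of $\varphi\mapsto q^*$ has codimension $\dim\Psi_*$. So this map is onto $\Psi_*$.

\smallskip
{\bf Case 1.} $m<d-1$ or $d\le m<d+1$. We have just seen that $\cB\not\equiv0$. The other assertions follow from $q\to q^*$.

\smallskip
{\bf Case 2.} $d-1\le m<d$. Let $\tau'=\min\{\tau,d-m\}$. By \eqref{sigma}, for fixed $0\le r'<r\le R$ and small $\va$,
\[
\int_{\Omega_r\setminus\Omega_{r'}}|\sigma||\nabla\bar u|\le C\big(I_0(r')|q(0)|+r^{\tau'}\big).
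\]
Since $q(0)\to0$, taking $r'>0$ and letting $\va\to0$ shows that \eqref{weak} converges absolutely. By \eqref{EL} and Lemma \ref{limit},
\[
\lim_{r\to0}\lim_{\va\to0}F(r)=-\lim_{r\to0}\lim_{\va\to0}\int_{\Omega\setminus\Omega_r}\sigma\nabla\bar u=\cB[\varphi].
\]
Taking $r'=0$, we conclude that $\liminf I_0|q(0)|\ge c|\cB[\varphi]|$, which is \eqref{M}. If $m>1$, then $\int_{|x'|<R}\rho^{-1}dx'=o(I_0)$. So \eqref{force} gives $F(r)=S_\va\bK q(0)+O(r^{\tau'})+o(1)$, and hence $S_\va\bK q(0)\to\cB[\varphi]$. Finally, choose $\varphi$ such that $\beta_*\ne0$ but $\beta_*$ vanishes on $\Psi_*$. Then $u^*=u_b^*$ and $\cB[\varphi]\ne0$.

\smallskip
{\bf Case 3.} $m\ge d+1$. Here $u^*=u_b^*$, and $\cB[\varphi]$ is the restriction of $\beta_*$ to the rotations about the origin. So $\cB\not\equiv0$. Let $p$ be such a rotation with $\beta_*(p)\ne0$. By \eqref{orth}, $\|u-u_b\|_E\le\|\bar uq\|_E$. Using \eqref{EL} and $\ell^2I_0\le I_2$, we obtain
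\[
c\le|\beta_\va(p)|=|(u-u_b,\bar up)_E|\le\|\bar uq\|_E\|\bar up\|_E\le C\,\frac{I_2}{\ell}\,M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
There is a point $x'$ with $|x'|\le\ell$ and $|q(x',0)|\ge cM$. Let $U_j$ be a cell whose base contains it, so that $\delta_j\approx\va$. The local inequality \eqref{cell} applies to $u$ and gives
\[
\int_{U_j}|e(u)|^2\ge c\,\va^{d-2}M^2 .
\]
Hence $\|e(u)\|_{L^\infty}\ge cM/\va\ge c/(\va I_0)\to\infty$. Let $v=0$ in $U_j\cap\Omega$ and $v=u$ elsewhere. Then $\Hd(J_v)\le C\va^{d-1}$, and all the energy of the cell is released. Thus $\cG_\va[\varphi]\ge cM^2/\va$.

Next take $v=0$ in $D$. Since $\cB[\varphi]\neq0$, the field $u^*$ is not rigid, and $E[u]\to E[u^*]>0$. Thus $\cG_\va[\varphi]\ge c$. By \eqref{M} and \eqref{T2}, these two bounds give $\cG_\va[\varphi]\ge cT_\va^{-2}$. The reverse inequality is Theorem \ref{thm1}.
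\end{proof}

\begin{remark}
If $m>1$ and $T_\va\to0$, the order of $t_c$ does not change when interpenetration of the crack faces is forbidden. Only the upper bound for $t_c$ needs a proof. By \eqref{sigma}, in the cell above $\sigma$ differs in mean square by $o(M/\va)$ from the constant matrix $\Sigma_0=\Sigma(x')$, whose deviatoric part has size at least $cM/\va$. Choose orthonormal vectors $\nu,\nu'$ with $\Sigma_0\nu\cdot\nu'\ge cM/\va$, and a standard cutoff $\chi$ for a ball of radius $c\va$ about $x_j$. Let $w=c_2M\chi1_{\{(x-x_j)\cdot\nu>0\}}\nu'$ with a small constant $c_2$. The jump of $w$ is tangential, and $u+w$ releases at least $c\va^{d-2}M^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $s_t=t^{2/(1-\gamma)}$, so that $t^2s_t^\gamma=s_t$, and let $k=\mathcal H^1(J_v)$. By \eqref{Delta2} and \eqref{Ia}, $\Delta(s)\le Cs^\gamma$. Minimality and Theorem \ref{thm1} give
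\begin{equation}\label{grow}
Gk\le E[tu]-E[v]\le Ct^2(k+k^\gamma).
\end{equation}
For small $t$ this implies $k\le Cs_t$.

By \eqref{force} and \eqref{M}, there is $r_1>0$ such that $|F(r)|\ge c$ for $\ell\le r\le r_1$. Let $w=\bar u\,\xi\,1_{D'\setminus\Omega_r}$ with $\xi\in\R^2$. Then $w\in\cA(0)$, $\mathcal H^1(J_w)\le Cr$ and $\|w\|_E^2\le C|\xi|^2r^{-\gamma}$. By \eqref{EL}, $(u,w)_E=-F(r)\cdot\xi$. Optimizing in $\xi$, we see that $t(u+w)$ releases at least $ct^2r^\gamma$. Take $r=c_3s_t$ with a small constant $c_3$. Since $T_\va^{2/(1-\gamma)}=\ell$, this is allowed in the stated range of $t$. The total energy \eqref{griffith} of $t(u+w)$ is then at most $E[tu]-cs_t$. Hence $E[tu]-E[v]\ge cs_t$, and \eqref{grow} gives $k\ge cs_t$.
\end{proof}

\section{Asymptotic formula for the critical load}\label{sec5}

We assume the hypotheses of Theorem \ref{thm3}. Put $t_\va=\sqrt\va\,S_\va$, so that $t_\va\approx\sqrt\va I_0\approx T_\va$. Since $1<m<d$,
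\begin{equation}\label{small}
t_\va\to0,\qquad t_\va\ell/\sqrt\va\to0,\qquad\va/\ell\to0 .
\end{equation}
In this section $u$ is the intact solution with boundary data $t_\va\varphi$. By \eqref{tc} we have to show that
\begin{equation}\label{aim}
\cG_\va[t_\va\varphi]\to\Gamma(\zeta).
\end{equation}
Theorem \ref{thm2} then gives $0<\Gamma(\zeta)<\infty$.

Consider a sequence $\va\to0$ of solutions as in Proposition \ref{propV}. We say that it is \emph{of type $\xi$} if $A\le Ct_\va$ and $q(0)/\sqrt\va\to\xi$. By Lemma \ref{lowq}, $u$ is of type $\zeta$. By \eqref{sigma} and \eqref{small}, the stress of a sequence of type $\xi$ satisfies, for each fixed $L$ and uniformly in $j$,
\begin{align}
\av{\sigma-\sqrt\va\,\bC(\xi\odot e_d)/\delta}_j&=o(\va^{-1/2})&&\text{if }\rho_j\le L\ell,\label{inner}\\
\delta_j\av\sigma_j^2&\le C(\ell/\rho_j)^m+o(1)&&\text{for all }j.\label{outer}
\end{align}
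Also, $\delta(\ell y)/\va\to H(y)$ locally uniformly.

Let $P\subset\{|x'|<L\ell\}$ be a cube of side comparable to $\sqrt{\va\ell}$, and let $y_P$ be any point of $\overline P/\ell$. The oscillation of $h_i$ on $P$ is $o(\va)$. So the gap over $P$ contains a horizontal slab, and is contained in another one, each of thickness $\delta_P=\va(H(y_P)+o(1))$. By \eqref{inner}, on the cells whose bases meet $\overline P$,
\begin{equation}\label{frozen}
\av{\sigma-\Sigma_P}_j=o(\va^{-1/2}),\qquad\Sigma_P:=\frac{\bC(\xi_P\odot e_d)}{\sqrt{\delta_P}},\quad\xi_P:=\frac{\xi}{\sqrt{H(y_P)}} .
\end{equation}
If $z(x)=\sqrt{\delta_P}\,\hat z((x-x_0)/\delta_P)$, then
\begin{equation}\label{scale}
-\int\Sigma_P:e(z)-\frac12\int\bC e(z):e(z)=\delta_P^{d-1}\cR_{\xi_P}[\hat z],\quad\Hd(J_z)=\delta_P^{d-1}\Hd(J_{\hat z}).
\end{equation}

The next lemma compares the gap with flat layers. As in the homogenization of free discontinuity problems \cite{bdv}, we cut along a grid chosen by averaging. Since $\cG_\va$ is a supremum of quotients, every error must be small compared with the measure of the crack, however small that measure is. Proposition \ref{key} makes this possible.

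\begin{lemma}\label{loc}
Let $\sigma$ be the stress of a sequence of type $\xi$, and let $0<\theta<\theta'$. For small $\va$, every $z\in GSBD^2(D')$ that vanishes outside $\Omega$ satisfies
\[
\cR[z]:=-\int_\Omega\sigma:e(z)-\frac12\|z\|_E^2\le\theta'\Hd(J_z)+\ell^{d-1}\int_{\R^{d-1}}g_\theta\Big(\frac\xi{\sqrt H}\Big)dy .
\]
\end{lemma}

\begin{proof}
Let $k=\Hd(J_z)$. We may assume $\cR[z]>0$. Then $\|z\|_E^2\le Ck$ by Proposition \ref{key} and \eqref{outer}. Fix a large $L$. The terms $o(\cdot)$ below may depend on $L$, but not on $z$.

\smallskip
{\bf Step 1. Cutting.} Take a grid of cubes of side $\sqrt{\va\ell}$ in $\R^{d-1}$. Let $\mathcal P$ be the family of cubes that meet $\{|x'|\le L\ell\}$, and let $\mathcal F$ be the union of their boundaries. Let $\mathcal N$ be the set of $j\ge1$ such that the base of $U_j$ comes within distance $\va$ of $\mathcal F$. These cells have $\delta_j\le C_L\va$. If the grid is translated at random, a given $j$ belongs to $\mathcal N$ with probability at most $C_L\sqrt{\va/\ell}$. So we can choose the grid such that
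\begin{equation}\label{grid}
\sum_{j\in\mathcal N}\big(k_j+\|e(z)\|_{L^2(U_j)}^2\big)=o(k).
\end{equation}
Let $\omega=\bigcup_{j\in\mathcal N}\omega_j$, with $\omega_j$ from \eqref{zj}. Let $\vartheta=\min\{1,\operatorname{dist}(x',\mathcal F)/\va\}$ in $\Omega_R$, and $\vartheta=1$ in the rest of $\Omega$. Set $z'=\vartheta z1_{\Omega\setminus\omega}$. For $j\in\mathcal N$, \eqref{zj} gives $\|z\|_{L^2(U_j\setminus\omega)}\le C_L\va\|e(z)\|_{L^2(U_j)}$. From \eqref{zj} and \eqref{grid} we therefore get
\[
\|z-z'\|_E^2+\Hd(J_{z-z'})=o(k).
\]
Proposition \ref{key} and \eqref{outer} then show that $\cR[z]=\cR[z']+o(k)$.

Since $\vartheta$ vanishes on $\mathcal F$, we can split $z'=z_\infty+\sum_{P\in\mathcal P}z_P$ without creating new jumps. Here $z_P$ is the restriction of $z'$ to the gap over $P$. The functional $\cR$ is additive over these pieces, and their jump sets have total measure at most $k+o(k)$.

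\smallskip
{\bf Step 2. Estimates of the pieces.} The jump set of $z_\infty$ meets only cells with $\rho_j\ge cL\ell$. By Proposition \ref{key} and \eqref{outer},
\[
\cR[z_\infty]\le\big(CL^{-m}+o(1)\big)k .
\]
For $P\in\mathcal P$, let $y_P$ minimize $g_\theta(\xi/\sqrt H)$ on $\overline P/\ell$, and use the slab that contains the gap over $P$. The field $\sigma-\Sigma_P$ is divergence free. By Proposition \ref{key} and \eqref{frozen},
\[
\sum_P\Big|\int_\Omega(\sigma-\Sigma_P):e(z_P)\Big|\le o(1)\sum_P\Hd(J_{z_P})^{1/2}\|z_P\|_E=o(k).
\]
By \eqref{scale} and the definition of $g_\theta$, it follows that
\begin{align*}
\sum_P\cR[z_P]&\le\sum_P\big(\theta\Hd(J_{z_P})+|P|\,g_\theta(\xi_P)\big)+o(k)\\
&\le\theta k+o(k)+\ell^{d-1}\int_{\R^{d-1}}g_\theta\Big(\frac\xi{\sqrt H}\Big)dy .
\end{align*}
It remains to choose $L$ with $CL^{-m}<(\theta'-\theta)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
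Write $|\xi|_\bK^2=\bK\xi\cdot\xi$.

\smallskip
{\bf Step 1. The upper bound in \eqref{aim}.} Let $\Gamma(\zeta)<\theta<\theta'<\theta''$. Suppose that along a sequence $\va\to0$ there are $v\in\cA(t_\va\varphi)$ with
\[
E[u]-E[v]>\theta''k,\qquad k=\Hd(J_v)>0 .
\]
We claim that $k\le C\ell^{d-1}$. By \eqref{Ia} and \eqref{small}, and because $m<2(d-1)$,
\[
t_\va^2\sum_{a=0,2}\frac{(\ell+r)^{a-m}}{I_a(r)^2}\le C\Big(1+\frac r\ell\Big)^{-c}+o(1),\qquad0\le r\le1 .
\]
If $k/\ell^{d-1}\to\infty$ along a subsequence, then \eqref{release} and \eqref{Delta2} give $E[u]-E[v]=o(k)$, which is a contradiction. This proves the claim.

Let $w=v-u$ have rigid values $\eta$ and relative motion $p$. Since $E[v]<E[u]$, \eqref{goal} gives $\|w\|_E^2\le Ck$. By \eqref{coercive},
\begin{equation}\label{etak}
|\eta|^2+I_0|p(0)|^2\le Ck\le C\ell^{d-1}\le C\va I_0\le Ct_\va^2 .
\end{equation}
Let $Y=V[\eta,0]$. After passing to a subsequence, $u+Y$ is of some type $\xi$, and $Y$ is of type $\xi-\zeta$. We have $E[u+Y]=E[u]+\frac12\|Y\|_E^2$. Applying Lemma \ref{loc} to the stress of $u+Y$ and to $z=w-Y$, we obtain
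\begin{equation}\label{contra}
(\theta''-\theta')k+\frac12\|Y\|_E^2\le\ell^{d-1}\int_{\R^{d-1}}g_\theta\Big(\frac\xi{\sqrt H}\Big)dy\le\frac Q2\,\ell^{d-1}|\xi-\zeta|_\bK^2 .
\end{equation}
The last inequality holds because $\theta>\Gamma(\zeta)$.

If $\xi=\zeta$, then \eqref{contra} contradicts $k>0$. If $\xi\ne\zeta$, then \eqref{etak} gives $k\approx\ell^{d-1}\approx\va I_0$. This forces $m>d-1$, and so $Q<\infty$. By \eqref{inner} for $Y$, with $L$ arbitrarily large,
\[
\|Y\|_E^2\ge\ell^{d-1}\big(Q|\xi-\zeta|_\bK^2-o(1)\big).
\]
Then \eqref{contra} gives $k=o(\ell^{d-1})$, again a contradiction. Hence $\limsup\cG_\va[t_\va\varphi]\le\Gamma(\zeta)$.

\smallskip
{\bf Step 2. The lower bound in \eqref{aim}.} Let $0<\theta<\Gamma(\zeta)$. By \eqref{Gamma} there is $\xi$ with
\[
\int_{\R^{d-1}}g_\theta(\xi/\sqrt H)\,dy>\tfrac Q2|\xi-\zeta|_\bK^2 ,
\]
and necessarily $\xi=\zeta$ if $Q=\infty$. Both $g_\theta(\xi)$ and $\cR_\xi[z]$ are continuous in $\xi$. So there are finitely many disjoint cubes $O_n\subset\R^{d-1}$ and fields $\hat z_n\in Z_{L_n}$ such that
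\[
\Xi:=\sum_n\int_{O_n}L_n^{1-d}\big(\cR_{\xi/\sqrt{H(y)}}[\hat z_n]-\theta\Hd(J_{\hat z_n})\big)dy>\tfrac Q2|\xi-\zeta|_\bK^2 .
\]
Let $Y=V[(\sqrt\va(\xi-\zeta),0),0]$. Then $u+Y$ is of type $\xi$. Either $Y=0$, or $m>d-1$, and in both cases
\[
\|Y\|_E^2\le\va\|\bar u\,(\xi-\zeta)\|_E^2=\ell^{d-1}\big(Q|\xi-\zeta|_\bK^2+o(1)\big).
\]
Divide each $\ell O_n$ into equal cubes $P$ of side comparable to $\sqrt{\va\ell}$. Over each $P$, fill the slab contained in the gap with disjoint copies of $\hat z_n$, rescaled as in \eqref{scale}. The copies cover all but a fraction $o(1)$ of $P$. Let $z$ be their sum, so that $\|z\|_E^2\le C\ell^{d-1}$. Put $v=u+Y+z$. By \eqref{frozen}, the Cauchy--Schwarz inequality and \eqref{scale},
\[
E[u]-E[v]-\theta\Hd(J_v)\ge\ell^{d-1}\Big(\Xi-\tfrac Q2|\xi-\zeta|_\bK^2-o(1)\Big)>0 .
\]
In particular $E[v]<E[u]$, so $\Hd(J_v)>0$ by Theorem \ref{thm1}. Thus $\cG_\va[t_\va\varphi]>\theta$ for small $\va$. This proves \eqref{aim} and the theorem.
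\end{proof}

\end{document}
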